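\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\II}{\mathcal I}
\newcommand{\TT}{\mathcal T}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\de}{\delta}
\newcommand{\lsm}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[3D quadratic NLS in the critical weighted space]{A short proof of global well-posedness for the 3D quadratic NLS in the critical weighted space}
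\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Wu proved that the equation
\[
i\partial_tu+\tfrac12\Delta u=|u|u
\]
is globally well-posed for radial data in $\F\Hh(\R^3)$, and that the nonlinear part of the solution carries an extra half power of the weight. We give a short proof of both statements. The only nonlinear a priori estimate is a Gronwall inequality for a mass. The weighted bounds then follow from the linear equation satisfied by the finite differences of the solution. The same argument gives global well-posedness for nonradial data and for the focusing equation, with unconditional uniqueness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the quadratic nonlinear Schr\"odinger equation (NLS) on $\R\times\R^3$,
\begin{equation}\label{eq:nls}
\left\{\begin{aligned}
&i\partial_tu+\tfrac12\Delta u=F(u):=\mu|u|u,\\
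&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
which is defocusing for $\mu=1$ and focusing for $\mu=-1$. Write $S(t):=e^{\frac12it\Delta}$ and $\F\dot H^s:=L^2(\R^3;|x|^{2s}\dd x)$. The scaling $u\mapsto\lambda^2u(\lambda^2t,\lambda x)$ preserves the equation and the $\F\Hh$-norm of the data, so $\F\Hh$ is a critical space. For data in this space the mass, the energy and the pseudo conformal energy may all be infinite.

If $S(-t)u(t)\in\F\Hh$ and $t\ne0$, then $u(t)\in L^3$ (see Section \ref{sec:pc}), so the nonlinearity makes sense. We call $u$ a \emph{global solution} of \eqref{eq:nls} if $S(-t)u\in C(\R;\F\Hh)$, $u(0)=u_0$, and
\begin{equation}\label{eq:duhamel-u}
S(-t_2)u(t_2)-S(-t_1)u(t_1)=-i\int_{t_1}^{t_2}S(-\tau)F(u(\tau))\dd\tau
\end{equation}
as tempered distributions whenever $t_1t_2>0$. By continuity, \eqref{eq:duhamel-u} then holds for all $t_1,t_2$, the integral being improper at $0$ and convergent in $\F\Hh$. No auxiliary spacetime bound is assumed.

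Shen and Wu \cite[Theorem 1.1]{SW} constructed global solutions for $\mu=1$ and radial $u_0$. Our purpose is to give a simpler proof of their theorem, in the following stronger form.

\begin{thm}\label{thm:main}
Let $\mu=\pm1$ and $u_0\in\F\Hh(\R^3)$.
\begin{enumerate}
\item The equation \eqref{eq:nls} has exactly one global solution $u$. For each $T>0$, the map $u_0\mapsto S(-t)u$ is locally Lipschitz from $\F\Hh$ to $C([-T,T];\F\Hh)$.
\item If $u_0$ is radial, then for every $\frac12\le s\le1$,
\[
S(-t)u-u_0\in C(\R;\F\dot H^s(\R^3)).
\]
\end{enumerate}
\end{thm}

\begin{remark}
We compare the statement and its proof with \cite{SW}.
\begin{enumerate}
\item The proof in \cite{SW} combines three local theories with an almost conservation law for the pseudo conformal energy. It uses $U^p$--$V^p$ and Lorentz spaces, Littlewood--Paley theory, the fractional chain rule and a radial endpoint Strichartz estimate. Here there is one contraction argument and no energy estimate, and none of these tools is needed.
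\item For part (1) we quote only the Sobolev, dispersive and Strichartz inequalities. Part (2) also uses local smoothing and a radial Sobolev inequality. The latter is the only place where symmetry enters.
\item As in \cite{SW}, the bounds grow with time, and we make no claim about scattering.
\end{enumerate}
\end{remark}

\subsection{Historical background}

\subsubsection{Mass subcritical NLS in weighted spaces}
Global well-posedness in $L^2$, for either sign, is due to Tsutsumi \cite{Tsu}. The local theory in the critical weighted space was developed by Nakanishi and Ozawa \cite{NO} and Masaki \cite{Mas}. Killip, Masaki, Murphy, and Visan \cite{KMMV} showed that a solution whose critical weighted norm stays bounded is global and scatters. For the radial defocusing problem \eqref{eq:nls}, Shen and Wu \cite{SW} obtained global existence without that hypothesis. We know of no other proof of their theorem. More recently, Guo, Shen, Wu, and Yang \cite{GSWY} solved the corresponding radial problem with data at $t=+\infty$, by almost conservation of the mass.

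\subsubsection{Solutions of infinite mass}
The idea of splitting the data and estimating a conserved quantity for one piece goes back to Bourgain \cite{Bou}. It was applied with the mass by Vargas and Vega \cite{VV}, and by Beceanu, Deng, Soffer, and Wu \cite{BDSW} for compactly supported radial data in critical Sobolev spaces of negative order. Chaichenets, Hundertmark, Kunstmann, and Pattakos \cite{CHKP} treated the quadratic NLS on $L^2(\R)+H^1(\mathbb T)$ by a linear Gronwall inequality for the mass of the $L^2$ part. Lemma \ref{lem:mass} below is their argument in our setting.

\subsection{Ideas of proof}
The proof has four ingredients.

$\bullet$ \textit{The pseudo conformal transform.} Following \cite{SW}, we pass to the equation
\begin{equation}\label{eq:pc}
i\partial_t\U+\tfrac12\Delta\U=t^{-\frac12}F(\U),\qquad t>0,
\end{equation}
with data $\U_+\in\Hh$ at $t=+\infty$. The solution has to be continued backwards to every positive time.

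$\bullet$ \textit{Mass in place of energy.} At a finite time, $\U$ is the sum of a bounded function and an $L^2$ function. We evolve the first linearly and estimate the mass of the remainder. This keeps $\U$ bounded in $L^2+L^3$.

$\bullet$ \textit{A linear equation for the differences.} The function $\de_h\U=\U(\cdot+h)-\U$ solves a linear Schr\"odinger equation with potential $t^{-1/2}A_h$, where $|A_h|\le|\U|+|\U(\cdot+h)|$. On bounded time intervals this potential is subcritical, by the mass estimate. Near $t=+\infty$ it is critical but small. Hence $\norm{\de_h\U(t)}_{L^2}\lsm\norm{\de_h\U_+}_{L^2}$ uniformly in $h$, and integration in $h$ bounds the $\Hh$-norm. Measuring fractional regularity by differences is classical for NLS; see \cite{CW,GOV}.

$\bullet$ \textit{The extra half derivative comes last.} The differences of $\W=\U-S(t)\U_+$ solve the same linear equation with a source term. We bound the source by local smoothing and the radial Sobolev inequality, a pairing taken from \cite{SW}. Since $\U$ is already known to be bounded in $\Hh$, this step needs no smallness and no bootstrap.

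\subsection{Organization of the paper}
Section \ref{sec:prel} collects the linear tools. Sections \ref{sec:local}--\ref{sec:gwp} solve \eqref{eq:pc} globally, Section \ref{sec:smoothing} proves the gain of regularity, and Section \ref{sec:final} returns to \eqref{eq:nls}.

\section{Preliminaries}\label{sec:prel}

\subsection{Basic notation}
We write $\norm{\cdot}_r$ for the norm of $L^r(\R^3)$, $L^qL^r(I)$ for $L^q_t(I;L^r_x(\R^3))$, and $\jb x=(1+|x|^2)^{1/2}$. The Fourier transform $\F$ is unitary. For $h\in\R^3$, let
\[
f^h:=f(\cdot+h),\qquad \de_hf:=f^h-f.
\]
For an interval $I\subset(0,\infty)$, define
\[
\norm{Z}_{Y(I)}:=\norm{t^{-\frac14}Z}_{L^2L^3(I)},\qquad
\norm{Z}_{E(I)}:=\sup_{t\in I}\norm{Z(t)}_2+\norm{Z}_{Y(I)}.
\]
If $I$ has endpoints $0\le c<b\le\infty$, put
\[
\kappa(I):=\Big(\int_{c/b}^{b/c}\sigma^{-\frac34}|1-\sigma|^{-\frac12}\dd\sigma\Big)^{\frac12}.
\]
The integrand is integrable on $(0,\infty)$. Hence $\kappa(I)\lsm1$ for all $I$, and $\kappa(I)\to0$ as $b/c\to1$. The Duhamel operator of \eqref{eq:pc} is
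\[
\II_bG(t):=i\int_t^bS(t-\tau)\,\tau^{-\frac12}G(\tau)\dd\tau,\qquad t\le b.
\]

\subsection{Useful lemmas}
We realize $\Hh$ as a subspace of $L^3$ by Sobolev's inequality $\norm f_3\lsm\norm f_{\Hh}$. By Plancherel's theorem, there is a constant multiple $\dd\nu(h)$ of $|h|^{-4}\dd h$ such that
\begin{equation}\label{eq:diff}
\norm f_{\Hh}^2=\int_{\R^3}\norm{\de_hf}_2^2\dd\nu(h),
\end{equation}
and $f\in L^3$ belongs to $\Hh$ exactly when this integral is finite. Plancherel's theorem and Fatou's lemma also give, for $f\in\Hh$,
\begin{equation}\label{eq:diff2}
\norm{\de_hf}_2\lsm|h|^{\frac12}\norm f_{\Hh},\qquad
\norm{\nabla f}_2\lsm\sup_{0<|h|\le1}|h|^{-1}\norm{\de_hf}_2.
\end{equation}

\begin{lem}[Radial Sobolev inequality, \cite{DDD,TVZ}]\label{lem:radial}
Every radial $f\in\Hh(\R^3)$ satisfies
\[
\norm{|x|^{\frac34}f}_{12}\lsm\norm f_{\Hh}.
\]
\end{lem}

\subsection{Linear Schr\"odinger equations}
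We use the dispersive estimate
\begin{equation}\label{eq:disp}
\norm{S(t)f}_3\lsm|t|^{-\frac12}\norm f_{3/2}.
\end{equation}
With Sobolev's inequality and the density of Schwartz functions, it implies
\begin{equation}\label{eq:decay}
\lim_{t\to\infty}\norm{S(t)f}_3=0\qquad\text{for every }f\in\Hh.
\end{equation}

\begin{lem}[Strichartz estimate, \cite{KT}]\label{lem:str}
Let $I=[c,b]\subset(0,\infty)$ and let $(q,r)$ be one of the dual admissible pairs $(\frac43,\frac32)$, $(2,\frac65)$, $(\frac87,\frac{12}7)$. If $t^{-1/2}G\in L^qL^r(I)$, then $\II_bG\in C(I;L^2)$ and
\[
\norm{\II_bG}_{L^\infty L^2(I)}+\norm{\II_bG}_{L^4L^3(I)}\lsm\norm{t^{-\frac12}G}_{L^qL^r(I)}.
\]
\end{lem}

\begin{lem}[Local smoothing, \cite{CS,KPV}]\label{lem:ls}
For $f\in\Hh(\R^3)$,
\[
\norm{\jb x^{-\frac34}\nabla S(t)f}_{L^2(\R\times\R^3)}\lsm\norm f_{\Hh}.
\]
\end{lem}

The next lemma handles the critical factor $t^{-1/2}$. It is a weighted form of the Lorentz space Strichartz estimates of \cite{Nak,NO}, and it follows directly from \eqref{eq:disp}.

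\begin{lem}[Weighted Strichartz estimate]\label{lem:weighted}
For $f\in L^2$ and $I=[c,b]\subset(0,\infty)$,
\begin{align}
\norm{S(t)f}_{E((0,\infty))}&\lsm\norm f_2,\label{eq:w1}\\
\norm{\II_bG}_{E(I)}&\lsm\kappa(I)\norm{t^{-\frac14}G}_{L^2L^{3/2}(I)}.\label{eq:w2}
\end{align}
In particular, by H\"older's inequality,
\begin{equation}\label{eq:w3}
\norm{\II_b(AZ)}_{E(I)}\lsm\kappa(I)\norm A_{L^\infty L^3(I)}\norm Z_{Y(I)}.
\end{equation}
\end{lem}

\begin{proof}
The symmetric kernel $k(t,\tau)=(t\tau)^{-1/4}|t-\tau|^{-1/2}$ satisfies
\[
\int_Ik(t,\tau)\,\tau^{-\frac12}\dd\tau\le\kappa(I)^2\,t^{-\frac12},\qquad t\in I,
\]
as the substitution $\tau=t\sigma$ shows. By Schur's test, it defines an operator of norm at most $\kappa(I)^2$ on $L^2(I)$. Put $g(t)=t^{-1/4}\norm{G(t)}_{3/2}$. For $t\in I$, \eqref{eq:disp} gives
\[
t^{-\frac14}\norm{\II_bG(t)}_3\lsm\int_Ik(t,\tau)g(\tau)\dd\tau
\]
and, after expanding the square,
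\[
\Big\|\int_t^bS(-\tau)\tau^{-\frac12}G(\tau)\dd\tau\Big\|_2^2\lsm\iint_{I\times I}k(\tau,\tau')g(\tau)g(\tau')\dd\tau\dd\tau'\le\kappa(I)^2\norm g_{L^2(I)}^2.
\]
These two bounds prove \eqref{eq:w2}. The dual of the second one, with $t=c$, is $\norm{S(t)f}_{Y(I)}\lsm\kappa(I)\norm f_2$. This proves \eqref{eq:w1}.
\end{proof}

\subsection{Pseudo conformal transform}\label{sec:pc}
For $t>0$, let
\[
\TT u(t,x):=(it)^{-\frac32}e^{\frac{i|x|^2}{2t}}\,\overline{u}\Big(\frac1t,\frac xt\Big).
\]
The explicit kernel of $S(t)$ gives the standard identity
\begin{equation}\label{eq:pc-id}
S(-t)\TT u(t)=\F^{-1}\,\overline{S(-1/t)u(1/t)}.
\end{equation}
The map $f\mapsto\F^{-1}\overline f$ takes $\F\dot H^s$ isometrically onto $\dot H^s$. So $S(-t)u$ is continuous in $\F\Hh$ for $t>0$ if and only if $\U:=\TT u$ is continuous in $\Hh$, and in that case $u$ is continuous in $L^3$. Moreover, $\TT(F(u))=t^{3/2}F(\U)$. Applying \eqref{eq:pc-id} to $u$ and to $F(u)$, and substituting $\tau\mapsto1/\tau$, we see that \eqref{eq:duhamel-u} for positive times is equivalent to
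\begin{equation}\label{eq:duhamel}
\U(t)=S(t-b)\U(b)+\II_bF(\U)(t),\qquad t\le b<\infty.
\end{equation}

\begin{defn}
Let $a\ge0$ and $\U_+\in\Hh$. A \emph{solution on $(a,\infty)$ with final data $\U_+$} is a function $\U\in C((a,\infty);\Hh)$ that satisfies \eqref{eq:duhamel} for $a<t\le b<\infty$ and
\[
\lim_{t\to\infty}\norm{S(-t)\U(t)-\U_+}_{\Hh}=0.
\]
\end{defn}

Thus $u$ solves \eqref{eq:nls} for $t\ge0$ if and only if $\TT u$ is a solution on $(0,\infty)$ with final data $\F^{-1}\overline{u_0}$. By Sobolev's inequality and \eqref{eq:decay}, every solution satisfies
\begin{equation}\label{eq:U-decay}
\lim_{t\to\infty}\norm{\U(t)}_3=0.
\end{equation}

\section{Global well-posedness}

\subsection{Local theory}\label{sec:local}
In this subsection, $I$ is $[c,b]$ or $[c,\infty)$ with $c>0$, and in the second case $b=\infty$. Let $X(I)$ be the Banach space of all $\U\in C(I;L^3)$ for which
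\[
\norm\U_{X(I)}:=\norm\U_{L^\infty L^3(I)}+[\U]_I<\infty,\qquad
[\U]_I^2:=\int_{\R^3}\norm{\de_h\U}_{Y(I)}^2\dd\nu(h).
\]
Note that $[\U]_J^2$ is the integral over $J\subset I$ of a fixed integrable function of time. Hence $[\U]_J\to0$ when $J$ shrinks to a point or moves to infinity. By \eqref{eq:diff}, \eqref{eq:w1} and \eqref{eq:decay}, every $\psi\in\Hh$ satisfies
\begin{equation}\label{eq:X-linear}
\norm{S(t)\psi}_{X(I)}\lsm\norm\psi_{\Hh},\qquad\lim_{T\to\infty}\norm{S(t)\psi}_{X([T,\infty))}=0.
\end{equation}

\begin{lem}[Nonlinear estimate]\label{lem:nonlinear}
If $\U\in X(I)$, then $\II_bF(\U)\in C(I;\Hh)$. When $b=\infty$, the integral converges in $\Hh$ as an improper integral, and it tends to $0$ in $\Hh$ as $t\to\infty$. There is an absolute constant $C_0$ such that
\begin{multline}\label{eq:nonlinear}
\norm{\II_b(F(\U_1)-F(\U_2))}_{X(I)\cap L^\infty(I;\Hh)}\\
\le C_0\,\kappa(I)\big(\norm{\U_1}_{X(I)}+\norm{\U_2}_{X(I)}\big)\norm{\U_1-\U_2}_{X(I)}.
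\end{multline}
\end{lem}

\begin{proof}
The real derivative $F'$ is homogeneous of degree one and smooth away from $0$, so it is Lipschitz. Let $D=\U_1-\U_2$. Then $F(\U_1)-F(\U_2)=BD$ with $B=\int_0^1F'(\U_2+\theta D)\dd\theta$, and $\de_h(BD)=B^h\de_hD+(\de_hB)D$. Therefore
\[
|\de_h(F(\U_1)-F(\U_2))|\lsm\sum_{j=1,2}\big(|\U_j^h|\,|\de_hD|+|D|\,|\de_h\U_j|\big).
\]
Suppose that $b<\infty$. The function $\II_b(F(\U_1)-F(\U_2))$ takes values in $L^3$ by \eqref{eq:disp}. We apply \eqref{eq:w2} and H\"older's inequality to its differences and take the $L^2(\dd\nu)$-norm in $h$. By \eqref{eq:diff} and Sobolev's inequality, the left side of \eqref{eq:nonlinear} is at most a constant times
\[
\kappa(I)\sum_{j=1,2}\big(\norm{\U_j}_{L^\infty L^3(I)}[D]_I+\norm D_{L^\infty L^3(I)}[\U_j]_I\big).
\]
This gives \eqref{eq:nonlinear} for $b<\infty$. For general $I$, the same bound with $\U_1=\U$, $\U_2=0$ on $[t_1,t_2]\subset I$ gives
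\[
\Big\|\int_{t_1}^{t_2}S(-\tau)\tau^{-\frac12}F(\U)\dd\tau\Big\|_{\Hh}\lsm\norm\U_{L^\infty L^3(I)}[\U]_{[t_1,t_2]}.
\]
The continuity and convergence statements follow. We obtain \eqref{eq:nonlinear} on $[c,\infty)$ by letting $b\to\infty$ and using Fatou's lemma.
\end{proof}

\begin{prop}[Local existence]\label{prop:local}
Let $\psi\in\Hh$, and suppose that
\begin{equation}\label{eq:small}
\kappa(I)\norm{S(t)\psi}_{X(I)}<\frac1{8C_0}.
\end{equation}
Then $\U=S(t)\psi+\II_bF(\U)$ has a solution in $X(I)\cap C(I;\Hh)$. As an element of $L^\infty(I;\Hh)$, it is a Lipschitz function of $\psi$ on the open set defined by \eqref{eq:small}. Condition \eqref{eq:small} holds in each of the following cases:
\begin{enumerate}
\item $I=[T,\infty)$, with $T$ large depending on $\psi$;
\item $I=[c,b]$, with $b/c$ close to $1$ depending only on an upper bound for $\norm\psi_{\Hh}$.
\end{enumerate}
\end{prop}

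\begin{proof}
By Lemma \ref{lem:nonlinear}, the map $\U\mapsto S(t)\psi+\II_bF(\U)$ preserves the closed ball of radius $2\norm{S(t)\psi}_{X(I)}$ in $X(I)$ and contracts it by a factor $\frac12$. If $\U_1,\U_2$ are the fixed points for $\psi_1,\psi_2$, then \eqref{eq:nonlinear} gives
\[
\norm{\U_1-\U_2}_{X(I)\cap L^\infty(I;\Hh)}\le C\norm{\psi_1-\psi_2}_{\Hh}+\tfrac12\norm{\U_1-\U_2}_{X(I)},
\]
which is the Lipschitz bound. Cases (1) and (2) follow from \eqref{eq:X-linear} and the properties of $\kappa$.
\end{proof}

\subsection{Mass estimate}

\begin{lem}\label{lem:mass}
Let $\U$ be a solution on $(a,\infty)$, and let $0<a<T$. Then
\[
\U\in L^\infty L^2((a,T])+L^\infty L^3((a,T]).
\]
\end{lem}

\begin{proof}
Let $g$ be the linear solution with $\F g(T)=\mathbf 1_{|\xi|\le1}\F\U(T)$. Its Fourier transform is bounded in $L^1$, and $g$ is bounded in $\Hh$. Hence $g$ is bounded in $L^3\cap L^\infty$. The remainder $Z=\U-g$ satisfies
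\[
Z=S(t-T)Z(T)+\II_TF(\U),\qquad Z(T)\in L^2.
\]
Since $F(\U)\in C((a,T];L^{3/2})$, Lemma \ref{lem:str} shows that $Z\in C((a,T];L^2\cap L^3)$. For $a<t\le T$ we have
\begin{equation}\label{eq:mass}
\norm{Z(t)}_2^2=\norm{Z(T)}_2^2-2\int_t^T\tau^{-\frac12}\operatorname{Im}\int_{\R^3}F(\U)\overline Z\dd x\dd\tau.
\end{equation}
Indeed, if $Z$ and $F(\U)$ are mollified in $x$, then $S(-t)Z$ is $C^1$ in $L^2$ and the identity follows by differentiation. The mollifier can be removed because $Z\in C_t(L^2\cap L^3)$ and $F(\U)\in C_tL^{3/2}$.

Now $F(\U)\overline Z=\mu|\U||Z|^2+\mu|\U|g\overline Z$, and the first term is real. Thus
\[
\Big|\operatorname{Im}\int F(\U)\overline Z\dd x\Big|\le\int(|Z|+|g|)|g||Z|\dd x\le\norm g_\infty\norm Z_2^2+\norm g_4^2\norm Z_2.
\]
As $\tau^{-1/2}\le a^{-1/2}$, Gronwall's inequality in \eqref{eq:mass} bounds $\norm{Z(t)}_2$ on $(a,T]$.
\end{proof}

\subsection{Key linear estimate}
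Let $\U$ be a solution on $(a,\infty)$. Define $A_h:=\de_hF(\U)/\de_h\U$ where $\de_h\U\ne0$, and $A_h:=0$ elsewhere. Since $|F(z)-F(w)|\le(|z|+|w|)|z-w|$,
\begin{equation}\label{eq:A}
\de_hF(\U)=A_h\,\de_h\U,\qquad|A_h|\le|\U|+|\U^h|.
\end{equation}

\begin{prop}\label{prop:linear}
Let $\U$ be a solution on $(a,\infty)$ with $a>0$. There is a constant $K=K(\U,a)$ with the following property. If $h\in\R^3$, $I=[c,b]\subset(a,\infty)$, and $Z,Z_*\in E(I)$ satisfy
\[
Z=Z_*+\II_b(A_hZ)\quad\text{on }I,
\]
then $\norm Z_{E(I)}\le K\norm{Z_*}_{E(I)}$.
\end{prop}

\begin{proof}
For an interval $J$, let $Z_J:=\II_b(\mathbf 1_JA_hZ)$. This function vanishes to the right of $J$. By \eqref{eq:w3}, \eqref{eq:A} and \eqref{eq:U-decay}, we can choose $T>a$, depending only on $\U$ and $a$, so that $J_0:=(T,\infty)$ satisfies
\begin{equation}\label{eq:J0}
\norm{Z_{J_0}}_{E(I)}\le\tfrac12\norm Z_{Y(I\cap J_0)}.
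\end{equation}

On $(a,T]$, Lemma \ref{lem:mass} and \eqref{eq:A} let us write $A_h=A'+A''$, with $A'$ bounded in $L^\infty L^2$ and $A''$ bounded in $L^\infty L^3$, uniformly in $h$. For $J\subset(a,T]$, Lemma \ref{lem:str} and H\"older's inequality give
\begin{align*}
\norm{Z_J}_{L^\infty L^2(I)}+\norm{Z_J}_{L^4L^3(I)}
&\lsm_a\norm{A'Z}_{L^2L^{6/5}(I\cap J)}+\norm{A''Z}_{L^{4/3}L^{3/2}(I\cap J)}\\
&\lsm_{\U,a}\norm Z_{Y(I\cap J)}.
\end{align*}
By H\"older's inequality in time, there is therefore $M=M(\U,a)\ge1$ such that
\begin{equation}\label{eq:J}
\norm{Z_J}_{E(I)}\le M\norm Z_{Y(I\cap J)},\qquad
\norm{Z_J}_{Y(I\cap J)}\le M|J|^{\frac14}\norm Z_{Y(I\cap J)}.
\end{equation}

Divide $(a,T]$ into intervals $J_1,\dots,J_m$, numbered from right to left, with $M|J_j|^{1/4}\le\frac12$. The number $m$ depends only on $\U$ and $a$. We have $Z=Z_*+\sum_{i=0}^mZ_{J_i}$, and only the terms with $i\le j$ contribute on $J_j$. By \eqref{eq:J0} and \eqref{eq:J}, the finite numbers $z_j:=\norm Z_{Y(I\cap J_j)}$ satisfy
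\[
z_j\le\norm{Z_*}_{E(I)}+\tfrac12z_j+M\sum_{i<j}z_i,\qquad0\le j\le m.
\]
Induction gives $z_j\lsm_{M,m}\norm{Z_*}_{E(I)}$. Finally, $\norm Z_{E(I)}\le\norm{Z_*}_{E(I)}+M\sum_jz_j$.
\end{proof}

\begin{cor}[A priori estimate]\label{cor:apriori}
Every solution $\U$ on $(a,\infty)$, with $a>0$, satisfies
\[
\sup_{t>a}\norm{\U(t)}_{\Hh}+[\U]_{(a,\infty)}<\infty.
\]
\end{cor}

\begin{proof}
Let $I=[c,b]\subset(a,\infty)$. The function $\de_h\U$ lies in $C(I;L^2\cap L^3)\subset E(I)$, and by \eqref{eq:duhamel} and \eqref{eq:A},
\[
\de_h\U=S(t-b)\de_h\U(b)+\II_b(A_h\de_h\U).
\]
Proposition \ref{prop:linear} and \eqref{eq:w1} give $\norm{\de_h\U}_{E(I)}\lsm K\norm{\de_hS(-b)\U(b)}_2$. Letting $c\to a$ and $b\to\infty$, and using \eqref{eq:diff2}, we obtain
\[
\norm{\de_h\U}_{E((a,\infty))}\lsm K\norm{\de_h\U_+}_2.
\]
Now take the $L^2(\dd\nu)$-norm in $h$ and use \eqref{eq:diff}.
\end{proof}

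\subsection{Global existence and uniqueness}\label{sec:gwp}

\begin{prop}\label{prop:gwp}
For every $\U_+\in\Hh$, there is exactly one solution $\U$ on $(0,\infty)$ with final data $\U_+$. For each $c>0$, the map $\U_+\mapsto\U$ is locally Lipschitz from $\Hh$ to $L^\infty([c,\infty);\Hh)$.
\end{prop}

\begin{proof}
\textit{Uniqueness.} Let $\U_1,\U_2$ be solutions on $(a,\infty)$, $a>0$, with the same final data. By Corollary \ref{cor:apriori} and \eqref{eq:U-decay}, the norms $\norm{\U_j}_{X([T,\infty))}$ are bounded for $T>a$ and tend to $0$ as $T\to\infty$. Letting $b\to\infty$ in \eqref{eq:duhamel}, we get
\[
\U_1-\U_2=\II_\infty(F(\U_1)-F(\U_2)).
\]
By \eqref{eq:nonlinear}, $\U_1=\U_2$ on $[T,\infty)$ for large $T$. Also by \eqref{eq:nonlinear}, equality at a time $b$ extends to $[c,b]\subset(a,\infty)$ as soon as $b/c$ is close enough to $1$, uniformly in $b$. Hence $\U_1=\U_2$ on $(a,\infty)$.

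\textit{Existence.} Case (1) of Proposition \ref{prop:local}, with $\psi=\U_+$, gives a solution near $t=\infty$. By uniqueness, it extends to a maximal interval $(a,\infty)$. If $a>0$, then $\U$ is bounded in $\Hh$ by Corollary \ref{cor:apriori}. Case (2) of Proposition \ref{prop:local}, with $\psi=S(-b)\U(b)$ and $b$ close to $a$, then continues $\U$ beyond $a$. This is a contradiction, so $a=0$.

\textit{Dependence on the data.} Since $\U$ is bounded in $\Hh$ on $[c,\infty)$, we can divide $[c,\infty)$ into finitely many intervals on which \eqref{eq:small} holds, with $\psi=\U_+$ on the unbounded one and $\psi=S(-b)\U(b)$ on the others. We then apply the Lipschitz bound of Proposition \ref{prop:local} on each, from right to left.
\end{proof}

\subsection{Additional regularity for radial data}\label{sec:smoothing}

\begin{prop}\label{prop:smoothing}
Let $\U_+\in\Hh$ be radial, and let $\U$ be the solution from Proposition \ref{prop:gwp}. Put $\V:=S(t)\U_+$ and $\W:=\U-\V$. Then $S(-t)\W\in C((0,\infty);\dot H^1)$, and $\norm{\nabla\W(t)}_2\to0$ as $t\to\infty$.
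\end{prop}

\begin{proof}
Fix $a>0$. Implicit constants may depend on $\U$ and $a$. Let $0<|h|\le1$ and $I=[c,b]\subset(a,\infty)$. By \eqref{eq:duhamel} and \eqref{eq:A},
\begin{equation}\label{eq:W}
\de_h\W=S(t-b)\de_h\W(b)+R+\II_b(A_h\de_h\W),\qquad R:=\II_b(A_h\de_h\V).
\end{equation}

$\bullet$ \textbf{Estimate for $R$.}
By uniqueness, $\U$ is radial. We have $|x|\le2|x+h|$ for $|x|>2$. Thus \eqref{eq:A}, Lemma \ref{lem:radial} and Corollary \ref{cor:apriori} give
\begin{equation}\label{eq:A-radial}
\norm{A_h(t)}_3+\norm{\mathbf 1_{|x|>2}|x|^{\frac34}A_h(t)}_{12}\lsm\norm{\U(t)}_{\Hh}\lsm1,\qquad t>a.
\end{equation}
Let $\omega(I):=\norm{\jb x^{-3/4}\nabla\V}_{L^2L^2(I)}$. By Lemma \ref{lem:ls}, $\omega(I)\lsm1$, and $\omega(I)\to0$ as $|I|\to0$. Since $\de_h\V=\int_0^1h\cdot(\nabla\V)^{\theta h}\dd\theta$,
\[
\norm{\jb x^{-\frac34}\de_h\V}_{L^2L^2(I)}\lsm|h|\,\omega(I).
\]
Combining this with \eqref{eq:A-radial} by H\"older's inequality, we find
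\begin{align*}
\norm{\mathbf 1_{|x|\le2}\,t^{-\frac12}A_h\de_h\V}_{L^2L^{6/5}(I)}&\lsm c^{-\frac12}|h|\,\omega(I),\\
\norm{\mathbf 1_{|x|>2}\,t^{-\frac12}A_h\de_h\V}_{L^{8/7}L^{12/7}(I)}&\lsm\norm{t^{-\frac12}}_{L^{8/3}(I)}|h|\,\omega(I)\lsm c^{-\frac18}|h|\,\omega(I).
\end{align*}
As $c>a$, Lemma \ref{lem:str} yields
\begin{equation}\label{eq:R}
\norm R_{L^\infty L^2(I)}+\norm R_{L^4L^3(I)}\lsm c^{-\frac18}|h|\,\omega(I).
\end{equation}
This also holds with $c$ replaced by $2^kc<b$. Since $t^{-1/4}$ has $L^4$-norm at most $1$ on each interval $[2^kc,2^{k+1}c]$,
\begin{equation}\label{eq:RY}
\norm R_{Y(I)}\le\sum_{k\ge0}\norm R_{L^4L^3(I\cap[2^kc,2^{k+1}c])}\lsm\sum_{k\ge0}(2^kc)^{-\frac18}|h|\lsm c^{-\frac18}|h|.
\end{equation}

$\bullet$ \textbf{The $\dot H^1$ bound.}
We apply Proposition \ref{prop:linear} to \eqref{eq:W}, with $Z=\de_h\W\in C(I;L^2\cap L^3)$. By \eqref{eq:w1}, \eqref{eq:R} and \eqref{eq:RY},
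\[
\norm{\de_h\W}_{E(I)}\lsm\norm{\de_h\W(b)}_2+c^{-\frac18}|h|.
\]
By \eqref{eq:diff2}, $\norm{\de_h\W(b)}_2\lsm\norm{S(-b)\U(b)-\U_+}_{\Hh}\to0$ as $b\to\infty$. Hence
\begin{equation}\label{eq:W-bound}
\norm{\de_h\W}_{E([c,\infty))}\lsm c^{-\frac18}|h|.
\end{equation}
Using \eqref{eq:diff2} again, we conclude that $\norm{\nabla\W(c)}_2\lsm c^{-1/8}$ for all $c>a$.

$\bullet$ \textbf{Continuity.}
Evaluate \eqref{eq:W} at $t=c$. By \eqref{eq:R}, \eqref{eq:w3}, \eqref{eq:A-radial} and \eqref{eq:W-bound},
\[
\norm{\de_h\big(S(-c)\W(c)-S(-b)\W(b)\big)}_2\lsm|h|\big(\omega(I)+\kappa(I)\big).
\]
By \eqref{eq:diff2},
\[
\norm{S(-c)\W(c)-S(-b)\W(b)}_{\dot H^1}\lsm\omega(I)+\kappa(I),
\]
which tends to $0$ as $b-c\to0$. Since $a>0$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}
The symmetry $u(t)\mapsto\overline u(-t)$ reduces the theorem to $t\ge0$. Take $\U_+=\F^{-1}\overline{u_0}$. By Section \ref{sec:pc}, part (1) is Proposition \ref{prop:gwp}. If $u_0$ is radial, so is $\U_+$, and \eqref{eq:pc-id} gives
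\[
\F^{-1}\,\overline{S(-t)u(t)-u_0}=S(-1/t)\W(1/t),\qquad t>0.
\]
By Proposition \ref{prop:smoothing}, $S(-t)u-u_0$ is continuous in $\F\dot H^1$ for $t>0$ and tends to $0$ in that space as $t\to0^+$. This is part (2) for $s=1$. The case $s=\frac12$ is contained in part (1). The remaining cases follow from H\"older's inequality
\[
\norm{|x|^sf}_2\le\norm{|x|^{\frac12}f}_2^{2-2s}\,\norm{|x|f}_2^{2s-1},\qquad\tfrac12\le s\le1.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
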